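\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\mc}{\mathsf{mincut}}
\newcommand{\pat}{\Phi}

\begin{document}

\title{A Short Construction of Linear-Size Cut Sparsifiers\\ for Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit cut-preserving vertex sparsification in planar graphs. Chen and Tan proved that a planar graph with $k$ terminals can be replaced by a planar graph on $O(k\cdot\poly(\log k/\eps))$ vertices while changing the min-cut of every terminal bipartition by a factor of at most $1+\eps$. Their proof, like its later streamlining, rests on the near-linear distance emulators of Chang, Krauthgamer and Tan.

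We give a short proof that uses only planar duality and two standard separator theorems. Its main step is a single round of random sampling, which shows that any $N$ paths in any graph can be approximated by a subgraph of cycle rank $O(N^{5/3}/\eps^{2/3})$. The proof also strengthens the theorem: the sparsifier has $O(k/\eps^{15})$ vertices, and it is obtained by contracting edges.
\end{abstract}

\section{Introduction}

Let $G$ be a graph with edge capacities, and let $T$ be a set of $k$ of its vertices, the \emph{terminals}. A \emph{cut sparsifier} of \emph{quality} $q$ is another graph containing $T$ in which the cheapest way to separate any set of terminals from the remaining ones costs the same as in $G$, up to a factor $q$. Its \emph{size} is its number of vertices.

Hagerup, Katajainen, Nishimura and Ragde \cite{HKNR98} showed that size $2^{2^k}$ always suffices for quality $1$. For planar graphs the right bound is $2^{\Theta(k)}$, by results of Krauthgamer and Rika \cite{KR13,KR20} and of Karpov, Pilipczuk and Zych-Pawlewicz \cite{KPZ17}. Chen and Tan \cite{CT25} then showed that quality $1+\eps$ is far cheaper: a planar sparsifier of size $O(k\cdot\poly(\log k/\eps))$ always exists.

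The base case of their proof is the near-linear distance emulator of Chang, Krauthgamer and Tan \cite{CKT22} for terminals on one face. That emulator comes from a long recursive construction, much of which deals with widely varying distances. Filtser, Goranci, Momeni, Patel and Probst Gutenberg \cite{FGMPP26} recently streamlined the sparsifier construction and made it run in near-linear time, again within the framework of \cite{CKT22}. For distances, Chang and Conroy \cite{CC25} found a simpler alternative to \cite{CKT22}, but its size depends on the ratio between the largest and the smallest weight. This leads to the following question.
\[\emph{Can near-linear planar cut sparsifiers be built without near-linear distance emulators?}\]

\subsection{Our Results}

We show that they can, and the direct argument gives a stronger statement.

\begin{theorem}\label{thm:main}
Let $0<\eps\le 1$, and let $G$ be a planar graph with $k\ge 1$ terminals. Then $G$ has a planar quality-$(1+\eps)$ cut sparsifier with $O(k/\eps^{15})$ vertices. If $G$ is connected, the sparsifier arises from $G$ by contracting edges and dividing all capacities by $1+\eps$.
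\end{theorem}

Theorem~\ref{thm:main} implies the main theorem of \cite{CT25} (Theorem~1 there); for $\eps>1$, use $\eps=1$. In addition, it removes the logarithmic factors and shows that contraction suffices. See Table~\ref{table}. We do not optimize the exponent $15$, and we address neither running time nor the results of \cite{CT25} on quasi-bipartite graphs.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Quality & Size & By contraction? & Reference\\ \hline
$1$ & $2^{O(k)}$ & Yes & \cite{KR13,KR20}\\ \hline
$1+\eps$ & $O(k\cdot\poly(\log k/\eps))$ & No & \cite{CT25}; see also \cite{FGMPP26}\\ \hline
$1+\eps$ & $O(k/\eps^{15})$ & Yes & Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\caption{Upper bounds for cut sparsifiers of planar graphs.}\label{table}
\end{table}

\subsection{Technical Overview}

\paragraph{A subquadratic bound is enough.}
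As in \cite{CKT22,CT25}, we divide the graph into pieces, shrink each piece, and repeat. A piece has up to $r$ vertices, of which $b=O(\sqrt r)$ are boundary vertices, and these lie on $O(1)$ faces. Earlier proofs work hard to shrink a piece to size nearly linear in $b$. We observe that size $b^{2-c}$ with error $b^{-c}$ is enough, for any constant $c>0$. With $r\approx n/k$, one round then halves an $n$-vertex graph at the price of an error $(k/n)^{\Omega(1)}$, and these errors form a geometric series.

\paragraph{From cuts to a few walks.}
Contracting edges of a piece means deleting edges of its dual, and the number of surviving vertices is essentially the cycle rank of the surviving dual subgraph. This subgraph must approximate the dual walks between $O(b)$ vertices, together with $O(1)$ parity bits per walk. The usual shortest-path separator argument reduces the task to $N=O(b\log b/\eps)$ walks. Their union has cycle rank $O(N^2)$, just above what we can afford.

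\paragraph{Sampling.}
To save a power of $N$, we sample about $N^{1/3}$ of the walks, place $O(1/\eps)$ hubs on each, and connect all pairs of hubs. Each of the $N$ walks is then followed from both ends only until it meets a \emph{shorter} sampled walk. From there a hub is close, relative to the length of the walk, so its middle part can be rerouted through the hubs. The two remaining ends meet only about $N^{2/3}$ shorter walks, which gives about $N^{5/3}$ meetings in total. Since a walk is only ever diverted along shorter walks, the range of the weights plays no role.

\medskip
Because we only contract edges, planarity and the lower bound on cut values are automatic. We need no slicing and regluing of embeddings, no induction on the number of faces, and no exact sparsifier to start from. Besides textbook duality, the only results we quote are Theorems~\ref{thm:separator} and~\ref{thm:division}.

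\subsection{Related Work}

\paragraph{Patterns and portals.}
The modified dual graph in Section~\ref{sec:faces} is taken from \cite{CT25}. The parity patterns follow \cite{KR20,CT25}, and we write them as edge labels, like the homology signatures of Erickson and Nayyeri \cite{EN11}. Lemma~\ref{lem:few} is the distance oracle construction of Thorup \cite{Tho04} and Klein \cite{Kle02}, with one set of portals per pattern as in \cite{CT25}. Cheung, Goranci and Henzinger \cite{CGH16} overlaid the paths of this oracle to obtain distance-approximating minors of size $\tilde O(k^2/\eps^2)$.

\paragraph{Spanners and preservers.}
Claim~\ref{clm:union} extends to patterns the observation of Coppersmith and Elkin \cite{CE06} that two unique shortest paths branch at most twice. Keeping a prefix and a suffix of a path and joining them through random hubs is a known device for additive spanners; see Chechik \cite{Che13} and Bodwin \cite{Bod20}. Detouring a path so that it meets few shorter paths is the central idea of \cite{CC25}, where it is carried out along a separator hierarchy. To our knowledge, the new ingredients here are the sampling bound on cycle rank (Lemma~\ref{lem:sample}) and the observation that so weak a bound suffices.

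\subsection{Organization}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Graphs are undirected and may have loops and parallel edges. Each edge has a positive weight $w(e)$, which serves as a capacity in the input graph and as a length in its dual. (Edges of capacity zero can be deleted.) We write $\delta_G(X)$ for the set of edges with exactly one endpoint in $X$, and $G-K$ for $G$ with the edges of $K$ deleted.

\paragraph{Cut sparsifiers and supports.}
A graph $G'$ with $T\subseteq V(G')$ is a quality-$q$ cut sparsifier of $(G,T)$ if
\[\mc_{G'}(T_1,T_2)\le \mc_G(T_1,T_2)\le q\cdot\mc_{G'}(T_1,T_2)\]
whenever $T_1,T_2$ are non-empty and partition $T$.

We describe a sparsifier by the edges that are not contracted. Call $K\subseteq E(G)$ a \emph{$q$-support} of $(G,T)$ if for every $X\subseteq V(G)$ there is $X'\subseteq V(G)$ with
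\[X'\cap T=X\cap T,\qquad \delta_G(X')\subseteq K,\qquad w(\delta_G(X'))\le q\cdot w(\delta_G(X)).\]
The \emph{size} of the support is the number of connected components of $G-K$.

\begin{observation}\label{obs:contract}
Let $K$ be a $q$-support, and let $G'$ be obtained by contracting all edges outside $K$. Then the terminals remain distinct, $|V(G')|$ is the size of the support, and $\mc_G\le\mc_{G'}\le q\cdot\mc_G$ for every terminal bipartition.
\end{observation}
\begin{proof}
The vertices of $G'$ are the components of $G-K$, and a set $X'$ is a union of components exactly when $\delta_G(X')\subseteq K$. Taking $X=\{t\}$ shows that a terminal $t$ shares its component with no other terminal. Every cut of $G'$ is a cut of $G$, which gives the first inequality. Taking $X$ to be a side of a min-cut gives the second.
\end{proof}

\paragraph{Cycle rank and duality.}
The \emph{cycle rank} $\beta(H)$ of an edge set $H$ is the number of its edges outside a maximal forest of $H$. Adding an edge to $H$ raises $\beta(H)$ by one if the edge closes a cycle, and otherwise leaves it unchanged. We identify the edges of a connected plane graph $G$ with those of its dual, and use two textbook facts about a set $Z$ of edges.
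\begin{itemize}
\item[(D1)] $Z$ has even degree at every dual vertex if and only if $Z=\delta_G(Y)$ for some $Y\subseteq V(G)$.
\item[(D2)] $G-Z$ has $\beta(Z)+1$ components, where $\beta(Z)$ is measured in the dual.
\end{itemize}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first state a lemma about walks, and use it to handle terminals that lie on $O(1)$ faces. We then prove the lemma, and finally pass to arbitrary terminals.

\subsection{Preparation: walks and patterns}

Let $D$ be a graph with edge lengths, in which each edge $e$ also has an arbitrary label $\pat(e)\in\mathbb F_2^f$. Throughout, $f$ is bounded by an absolute constant, and the $O(\cdot)$ notation absorbs it. The \emph{pattern} $\pat(W)$ of a walk or edge set $W$ is the sum of its labels. For a walk, both the pattern and the length $w(W)$ count edges with multiplicity. We write $WW'$ for concatenation and $\overline W$ for the reverse of $W$.

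Two walks are \emph{equivalent} if they have the same start, the same end and the same pattern. A walk is \emph{tight} if no equivalent walk is shorter. Every walk is equivalent to a tight one, and subwalks and reverses of tight walks are tight. An edge set $H$ \emph{$q$-approximates} $W$ if some walk equivalent to $W$, of length at most $q\cdot w(W)$, uses only edges of $H$.

\begin{lemma}\label{lem:walks}
Let $D$ be planar, let $U$ be a set of $u\ge1$ vertices, and let $0<\eps\le1$. There is an edge set $H$ with $\beta(H)=O\big((u\log 2u)^{5/3}/\eps^{7/3}\big)$ that $(1+\eps)$-approximates every walk with both ends in $U$, including closed walks.
\end{lemma}

\subsection{The $O(1)$-face case}\label{sec:faces}

\begin{lemma}\label{lem:faces}
Let $G$ be a connected plane graph with a set $T$ of $b\ge1$ terminals lying on $O(1)$ faces, and let $0<\eps\le1$. Then $(G,T)$ has a $(1+\eps)$-support of size $O\big((b\log 2b)^{5/3}/\eps^{7/3}\big)$.
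\end{lemma}

\begin{proof}
Assign each terminal to one of the given faces that contains it, and let $F_1,\dots,F_f$ be the faces used. Place a new vertex $x_i$ inside $F_i$, and join it to each terminal assigned to $F_i$ by a new edge, called a \emph{spoke}. This gives a connected plane graph $G^+$. Let $D$ be the dual of $G^+$ with the $b$ spokes deleted, so that $E(D)=E(G)$. For each $i$, fix a path $\Pi_i$ from $x_1$ to $x_i$ in $G^+$, and let the $i$th coordinate of $\pat(e)$ be $1$ exactly when $e\in\Pi_i$.

Let $U$ contain the dual endpoints of the spokes. For each pattern attained by a closed walk of $D$, also put in $U$ the start of a shortest closed walk with that pattern. Then $|U|\le 2b+2^f$. We show that the set $H$ given by Lemma~\ref{lem:walks} is the required support.

\medskip\noindent\textbf{Size.}
Apply (D2) in $G^+$ to $H$ together with the spokes. It follows that $G-H$ has at most $\beta(H)+b+1$ components.

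\medskip\noindent\textbf{Quality.}
Let $X\subseteq V(G)$. The sets $\delta_G(X)$ and $\delta_{G^+}(X)$ differ only in spokes. So by (D1), all dual vertices at which $\delta_G(X)$ has odd degree lie in $U$. Hence $\delta_G(X)$ splits, in $D$, into edge-disjoint cycles and paths with both ends in $U$.

Replace each path by an equivalent walk in $H$, and each cycle by a closed walk in $H$ with the same pattern. By the choice of $U$ and $H$, this can be done with each length growing by a factor of at most $1+\eps$. Let $E'\subseteq H$ consist of the edges used an odd number of times in total by the new walks. Then $w(E')\le(1+\eps)\,w(\delta_G(X))$, and the symmetric difference $Z=E'\triangle\delta_G(X)$ has even degrees in $D$ and pattern $0$.

By (D1), $Z=\delta_{G^+}(Y)$ for some $Y$, and by complementing we may assume $x_1\notin Y$. Since $\pat(Z)=0$, each $\Pi_i$ has an even number of edges in $Z$, so no $x_i$ is in $Y$. Since $Z$ contains no spoke, no terminal is in $Y$ either. Thus $X'=X\triangle Y$ satisfies $X'\cap T=X\cap T$ and $\delta_G(X')=E'$.
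\end{proof}

\subsection{Constructing subgraphs of small cycle rank}

We prove Lemma~\ref{lem:walks} in two steps. Only the first uses planarity.

\subsubsection*{Step 1. Reducing to a near-linear number of walks}

We use the following form of the Lipton--Tarjan separator lemma. A \emph{root path} in a rooted tree is the path from a vertex to the root.

\begin{theorem}[\cite{LT79}; Lemma 2.3 in \cite{Tho04}]\label{thm:separator}
Let $D$ be a connected planar graph with a rooted spanning tree, and let $U'\subseteq V(D)$. There are three root paths such that, after their vertices are deleted from $D$, each component contains at most $|U'|/2$ vertices of $U'$.
\end{theorem}

\begin{lemma}\label{lem:few}
In the setting of Lemma~\ref{lem:walks}, there is a family of $O(u\log(2u)/\eps)$ walks with the following property. Every walk $W$ with both ends in $U$ is equivalent to a concatenation of members of the family and their reverses, of total length at most $(1+\eps)\,w(W)$.
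\end{lemma}

\begin{proof}
By treating components separately, assume that $D$ is connected, and fix a shortest-path tree. Starting with $U'=U$, apply Theorem~\ref{thm:separator} and assign its three paths to every vertex of $U'$. Then recurse on each non-empty intersection of $U'$ with a component, always using the same graph $D$ and the same tree. Each vertex of $U$ is assigned $O(\log 2u)$ paths. Every walk between $s,t\in U$ meets a path assigned to both $s$ and $t$, namely one of the three paths of the last set $U'$ that contains both.

Fix $s\in U$, a path $R$ assigned to $s$, and a pattern $g$. Write $R[x,y]$ for the subpath from $x$ to $y$. For $x\in R$, let $Q_x$ be a shortest walk from $s$ to $x$ among those that have pattern $g$ when continued along $R$ to the root. Such walks exist either for all $x$ or for none; in the latter case we skip $g$. Put $a(x)=w(Q_x)$, and let $z\in R$ minimize $a$. Then
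\[-a(z)\ \le\ a(x)-w(R[z,x])\ \le\ a(z).\]
The left inequality holds because $R$ is a shortest path, and the right one because $Q_zR[z,x]$ is a candidate for $Q_x$.

We can therefore split the vertices of $R$ into $O(1/\eps)$ groups, so that each group lies on one side of $z$ and the quantity $a(x)-w(R[z,x])$ varies by at most $\eps\,a(z)$ within a group. In each group, call the vertex nearest to $z$ a \emph{portal}. If $y$ is the portal of the group of $x$, then $Q_yR[y,x]$ is equivalent to $Q_x$ and has length
\begin{equation}\label{eq:portal}
a(y)-w(R[z,y])+w(R[z,x])\ \le\ a(x)+\eps\,a(z)\ \le\ (1+\eps)\,a(x).
\end{equation}

For every choice of $s,R,g$, put the walks $Q_y$ to its portals in the family. Then, for each $R$, collect all portals placed on it, and add the subpaths of $R$ between consecutive ones. The family has $O(u\log(2u)/\eps)$ members.

Given a walk $W$ from $s$ to $t$, split it at a vertex $x$ of a path $R$ assigned to both. The first part is a candidate for $Q_x$ for a suitable $g$. So is the reversed second part, with $t$ in place of $s$. By \eqref{eq:portal}, $W$ is equivalent to a walk $Q\,R[y,x]\,R[x,y']\,\overline{Q'}$ of length at most $(1+\eps)\,w(W)$, where $Q,Q'$ are in the family and $y,y'$ are portals. Finally, replace $R[y,x]\,R[x,y']$ by $R[y,y']$, which is equivalent and no longer.
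\end{proof}

\subsubsection*{Step 2. Rerouting through sampled walks}

We first bound the cycle rank of a union of tight walks. Two walks \emph{meet} if they share a vertex. The lengths are \emph{generic} if they are linearly independent over $\mathbb Q$. In that case equivalent tight walks, having equal length, use the same edges.

\begin{claim}\label{clm:union}
Let $W_1,\dots,W_m$ be tight walks under generic lengths, and let $\chi$ be the number of pairs $j\le i$ for which $W_i$ meets $W_j$. Then the union of the walks has cycle rank at most $2^f\chi$.
\end{claim}

\begin{proof}
Trace the walks in order, one edge at a time. A step can raise the cycle rank only if it uses a new edge and arrives at a vertex visited before. For each such step, let $A$ be the prefix of the current walk $W_i$ that ends with this step. Let $A'$ be a prefix of some $W_j$, $j\le i$, that ends with an earlier visit to the same vertex. Give the step the tag $(i,j,\pat(A)+\pat(A'))$. There are at most $2^f\chi$ tags, so it suffices to show that none repeats.

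Suppose two steps share a tag, with prefixes $A,A'$ for the earlier step and $B,B'$ for the later one. Consider the part of $W_i$ from the end of $A$ to the end of $B$, and the part of $W_j$ from the end of $A'$ to the end of $B'$, traversed backwards if necessary. These have the same ends, and their patterns $\pat(A)+\pat(B)$ and $\pat(A')+\pat(B')$ agree. Both are tight, so they use the same edges. But the first contains the new edge of the later step, while the second was traced entirely before that step, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sample}
For any $N$ walks in any labeled graph $D$ and any $0<\eps\le1$, there is an edge set $H$ with $\beta(H)=O(N^{5/3}/\eps^{2/3})$ that $(1+\eps)$-approximates all of them.
\end{lemma}

\begin{proof}
By rescaling $\eps$, it suffices to achieve the factor $1+O(\eps)$. We may therefore perturb each length by a factor of at most $1+\eps$ to make the lengths generic. Replace the walks by equivalent tight walks $P_1,\dots,P_N$, indexed so that $w(P_1)\le\dots\le w(P_N)$. Put $p=(\eps/N)^{2/3}$, so that our goal is $\beta(H)=O(N/p)$. If $N\le1/p$, the union of all the walks will do, by Claim~\ref{clm:union}. Assume then that $1/p<N$.

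Sample each walk independently with probability $p$. On each sampled $P_j$, greedily choose at most $1+1/\eps$ vertices, called \emph{hubs}, so that every vertex of $P_j$ is within length $\eps\,w(P_j)$ of a hub along $P_j$. For every ordered pair of hubs, possibly equal, and every pattern attainable between them, choose one tight walk and call it a \emph{link}.

Call a vertex \emph{$i$-marked} if it lies on a sampled $P_j$ with $j<i$. The \emph{stubs} of $P_i$ are its longest prefix and its longest suffix that contain no $i$-marked vertex. (A stub is absent if the corresponding end of $P_i$ is $i$-marked.) Let $H$ consist of the sampled walks, the links and the stubs, together with the next edge of $P_i$ beyond each stub of $P_i$, where there is one.

\medskip\noindent\textbf{Quality.}
If $P_i$ has no $i$-marked vertex, it lies in $H$. Otherwise write $P_i=P'MP''$, where $M$ runs from the first visit to an $i$-marked vertex, say $x$, to the last such visit, say $y$. Both $P'$ and $P''$ lie in $H$. The vertices $x$ and $y$ lie on sampled walks no longer than $P_i$. So $H$ contains a walk $Q$ from a hub to $x$ and a walk $Q'$ from $y$ to a hub, each of length at most $\eps\,w(P_i)$. Let $L$ be the link equivalent to $QMQ'$. The walk
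\[P'\ \overline Q\ L\ \overline{Q'}\ P''\]
lies in $H$, is equivalent to $P_i$, and has length at most $w(P_i)+2w(Q)+2w(Q')\le(1+4\eps)\,w(P_i)$. This holds for every outcome of the sampling.

\medskip\noindent\textbf{Cycle rank.}
Let $\sigma$ be the number of sampled walks. Let $\xi$ be the number of pairs consisting of a stub of some $P_i$ and a walk $P_j$, $j<i$, that meets it. To bound $\xi$, fix $i$ and list the walks $P_j$, $j<i$, that meet $P_i$, in the order in which $P_i$ first meets them, breaking ties by index. This list does not depend on the sampling. The walks that meet the prefix stub form an initial segment of the list, and none of them is sampled. Their expected number is thus at most $\sum_{m\ge1}(1-p)^m\le1/p$. The suffix stub is symmetric, so $\mathbb E[\xi]\le2N/p$. By Markov's inequality, we can fix an outcome with $\sigma\le3pN$ and $\xi\le6N/p$.

The number of sampled walks and links is then $O((\sigma/\eps)^2)=O((pN/\eps)^2)=O(1/p)$. Apply Claim~\ref{clm:union} to these walks and the at most $2N$ stubs, all of which are tight. There are three kinds of meeting pairs.
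\begin{itemize}
\item Pairs involving a sampled walk or a link: $O\big(\frac1p(\frac1p+N)\big)=O(N/p)$.
\item Pairs of stubs of the same $P_i$, possibly equal: at most $3N$.
\item Pairs of stubs of $P_i$ and $P_j$ with $j<i$: at most $2\xi$, since the stub of $P_i$ then meets $P_j$.
\end{itemize}
The union of these walks therefore has cycle rank $O(N/p)$. The remaining edges of $H$ add at most $2N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:walks}]
Apply Lemma~\ref{lem:sample} to the family from Lemma~\ref{lem:few}, using $\eps/3$ in both. The approximation factor is $(1+\eps/3)^2\le1+\eps$, and $N=O(u\log(2u)/\eps)$ gives the stated cycle rank.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

We use $r$-divisions with few holes, in the following standard form.\footnote{Theorem 1 of \cite{KMS13} is stated for triangulations, and lets pieces share edges that lie on their holes. To obtain the form here, triangulate, divide, keep each original edge in just one of its pieces, and drop the added edges. Deleting edges from a piece only merges its faces.}

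\begin{theorem}[Klein, Mozes and Sommer \cite{KMS13}]\label{thm:division}
There is a constant $r_0$ such that, for every simple plane graph on $n$ vertices and every $r_0\le r\le n$, the edges can be partitioned into $O(n/r)$ edge-induced subgraphs, called \emph{pieces}, with at most $r$ vertices each. In each piece, the \emph{boundary vertices}, meaning those shared with another piece, number $O(\sqrt r)$ and lie on $O(1)$ faces of the piece.
\end{theorem}

\begin{lemma}\label{lem:halve}
There is a constant $C$ such that every connected simple planar graph $G$ with $k\ge1$ terminals and $n\ge Ck$ vertices has a $\big(1+2(k/n)^{1/15}\big)$-support of size at most $n/2$.
\end{lemma}

\begin{proof}
Put $r=\lfloor n/(4k)\rfloor$ and $\eta=r^{-1/15}\le2(k/n)^{1/15}$. Let $G_1,\dots,G_m$ be the pieces given by Theorem~\ref{thm:division}. Call a piece \emph{special} if it contains a terminal that is not a boundary vertex. There are at most $k$ special pieces, and for each of them we set $K_i=E(G_i)$.

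In any other piece $G_i$, every component contains a boundary vertex, because $G$ is connected. Apply Lemma~\ref{lem:faces} to each component, with error $\eta$ and with its boundary vertices as terminals. Let $K_i$ be the union of the resulting supports. The components have $O(\sqrt r)$ boundary vertices in total, so the number of components of $G_i-K_i$ is
\[O\big((\sqrt r\log r)^{5/3}/\eta^{7/3}\big)=O\big(r^{89/90}\log^2r\big).\]

Let $K=\bigcup_iK_i$. Every component of $G-K$ contains a component of some $G_i-K_i$. The number of components of $G-K$ is therefore at most
\[kr+O(n/r)\cdot O\big(r^{89/90}\log^2r\big)\ \le\ n/4+O\big(n\,r^{-1/90}\log^2r\big)\ \le\ n/2,\]
provided that $C$, and hence $r$, is large enough.

Finally, let $X\subseteq V(G)$. In each non-special piece $G_i$, we can change $X$ on non-boundary vertices so that the cut edges in $G_i$ lie in $K_i$, and their weight grows by a factor of at most $1+\eta$. This change moves no terminal and affects no other piece. Making all the changes shows that $K$ is a $(1+\eta)$-support.
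\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Components without terminals can be discarded and the others treated separately, so assume that $G$ is connected. We keep the graph simple by deleting loops and merging parallel edges, adding their capacities.

Let $n_0=k\cdot\max\{C,(90/\eps)^{15}\}$. While the graph has at least $n_0$ vertices, take the support from Lemma~\ref{lem:halve} and contract all other edges. The graph stays connected and planar, and the final graph $G'$ has fewer than $n_0=O(k/\eps^{15})$ vertices.

Each round at least halves the number of vertices. So if the rounds are numbered $j=0,1,\dots$ backwards from the last, round $j$ starts with at least $2^jn_0$ vertices. By Observation~\ref{obs:contract}, no terminal min-cut decreases, and each grows by a total factor of at most
\[\prod_{j\ge0}\Big(1+2\Big(\frac{k}{2^jn_0}\Big)^{1/15}\Big)\ \le\ \exp\Big(\frac{\eps}{45}\sum_{j\ge0}2^{-j/15}\Big)\ \le\ e^{\eps/2}\ \le\ 1+\eps.\]
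Dividing all capacities of $G'$ by $1+\eps$ gives the sparsifier.
\end{proof}

\paragraph{Remark on distances.}
The same argument gives every planar graph with edge lengths a reweighted minor on $O(k/\eps^{15})$ vertices that preserves terminal distances within a factor $1+\eps$. In the proof of Lemma~\ref{lem:halve}, apply Lemma~\ref{lem:walks} to each non-special piece itself, with $f=0$ and with $U$ its boundary, and replace the piece by $H$. Drop the components of $H$ that miss $U$. Outside $U$, repeatedly delete vertices of degree $1$ and suppress vertices of degree $2$, adding lengths. This leaves $O(|U|+\beta(H))$ vertices in the piece, and the calculations above are unchanged. For planar graphs, this removes the dependence on the edge weights from the bound of \cite{CC25}, as asked there.

\end{document}
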